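# Pole dynamics and the speed of stable flames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a steady periodic solution of the Michelson–Sivashinsky or Zhdanov–Trubnikov flame equation can be linearly stable only if it has the largest possible speed. Nothing is assumed about the shape of the flame or the arrangement of its poles. To do this we reduce the spectral problem to a finite-dimensional real-linear one, and show that a covariance property of the pole equations forces an unstable eigenvalue whenever there are too many poles.

We also carry out the stability analysis of bicoalescent flames between adiabatic walls, which had been studied numerically. In that setting there are many stable flames, and for some channel widths they have different speeds.

## 1. Introduction

Let $\Lambda$ be the operator on $2\pi$-periodic functions given by $\Lambda e^{ikx}=|k|e^{ikx}$. A weakly wrinkled premixed flame front $\phi(x,t)$ is described by the equation
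$$
\phi_t+\tfrac12\left(\phi_x^2+c\,(\Lambda\phi)^2\right)=\nu\phi_{xx}+\Lambda\phi,\qquad \nu>0,\quad -1<c<1. \tag{1.1}
$$
The number $1/\nu$ is proportional to the width of the channel. For $c=0$ this is the *Michelson–Sivashinsky equation* [S], and in general it is the *Zhdanov–Trubnikov equation* [ZT], see also [BDJ].

Thual, Frisch and Hénon [TFH] found that for $c=0$ the equation has solutions whose slope is a rational function of $e^{ix}$. Joulin [J] extended this to $c\ne0$. A steadily propagating solution of this kind with $N$ pairs of poles has speed proportional to $N(1-\nu N)$, which is largest for an integer $N_*$ close to $1/(2\nu)$. If all poles lie on one vertical line, the flame is called *coalescent*. The coalescent flame with $N_*$ pairs of poles is the *giant cusp*, and it is the state usually reached in simulations of moderately wide periodic channels.

This observation is commonly explained by stability. For $c=0$, Vaynblat and Matalon [VM] computed the spectra of the coalescent flames and showed that only the giant cusp is stable among them. See also [KOP], where the spectrum is interpreted in terms of poles.

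Coalescent flames are, however, a small part of all steady flames. Guidi and Marchetti [GM] found *bicoalescent* ones, with poles on the two lines $\operatorname{Re}x=0,\pi$. Denet [D] found numerically a large web of further branches. For every $N<1/\nu$ there is a steady flame with $N$ pairs of poles (see §8), and none of those with $N>N_*$ is coalescent. Two questions arise.

1. Can a steady flame that is slower than the giant cusp be stable?
2. Which bicoalescent flames are stable under Neumann conditions, that is, between adiabatic walls?

To my knowledge, the first question has been answered only for coalescent flames. For the second, the computations of [D] indicate stability when there are $N_*$ pairs of poles, and Joulin and Denet [JD, §VI] pointed out that an analysis like that of [VM] was missing.

In this note we answer the first question in the negative, for all steady periodic flames and all $\nu$ and $c$. The main difficulty is that, for poles in general position, the linearized pole equations are not symmetric and have no sign structure. We will show that their spectrum can still be bounded from below by a single test vector.

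We will also answer the second question for all bicoalescent flames with at most $N_*$ pairs of poles. An example will show that under Neumann conditions the answer to the first question is positive.

We do not prove the stronger conjecture that the giant cusp is always the only stable periodic flame. We obtain it for $\nu\ge1/5$. For smaller $\nu$, flames with exactly $N_*$ pairs of poles that are neither coalescent nor bicoalescent remain undecided.

The results are stated in §2. In §3 we describe steady flames by their poles, and in §4 we reduce their spectra to a finite-dimensional problem. §5 contains a general criterion for a real-linear operator to have a large real eigenvalue. In §6 we apply it to flames. Bicoalescent flames are treated in §7, and the example is given in §8.

## 2. Setting of the problem

A *steady flame* of speed $U$ is a smooth real $2\pi$-periodic function $\phi(x)$ such that $\phi(x)-Ut$ solves (1.1). We identify functions that differ by a constant. Set
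$$
\lambda_k=k-\nu k^2,\qquad k=0,1,2,\dots
$$
By Proposition 3.2 below, every steady flame has the form
$$
\phi(x)=-\frac{2\nu}{1-c}\sum_{j=1}^N\log\left|1-\zeta_je^{-ix}\right|^2,\qquad U=U_N:=\frac{2\nu\lambda_N}{1-c}, \tag{2.1}
$$
where $N\ge0$ and $\zeta_1,\dots,\zeta_N$ are distinct points with $0<|\zeta_j|<1$. We call the $\zeta_j$ the *poles* of the flame. Each corresponds to a conjugate pair of poles of $\phi_x$.

Define the integer $N_*\ge 0$ by
$$
\nu(2N_*-1)<1\le\nu(2N_*+1).
$$
Since $\lambda_k-\lambda_{k-1}=1-\nu(2k-1)$, the sequence $\lambda_k$ increases strictly up to $k=N_*$ and does not increase afterwards. Thus no steady flame is faster than $U_{N_*}$.

The linearization of (1.1) at $\phi$ is
$$
Lh=\nu h''+\Lambda h-\phi'h'-c\,\Lambda\phi\,\Lambda h.
$$
We let $L$ act on complex periodic functions modulo constants. It is a first order perturbation of $\nu\,d^2/dx^2$, so its spectrum consists of isolated eigenvalues, and its eigenfunctions are smooth. The flame is *unstable* if $L$ has an eigenvalue with positive real part.

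**Theorem 2.1.** *Let $\phi$ be a steady flame with $N$ poles.*

*(i) If $N<N_*$, then $\lambda_{N_*}-\lambda_N>0$ is an eigenvalue of $L$.*

*(ii) If $N>N_*$, then $L$ has a real eigenvalue $\mu>\lambda_{N-1}-\lambda_N\ge0$.*

*Hence every steady flame that is not unstable has exactly $N_*$ poles and the maximal speed $U_{N_*}$.*

Part (i) comes from the modes of "poles arriving from infinity" that appear in [VM] and [KOP]. The main assertion is (ii).

Neumann conditions on $[0,\pi]$ amount to restricting (1.1) to even functions. For an even flame, let $L_{\rm ev}$ be the restriction of $L$ to even functions. We call the flame *Neumann stable* if the spectrum of $L_{\rm ev}$ lies in the open left half-plane. By the principle of linearized stability [H, Theorem 5.1.1], such a flame attracts at an exponential rate all even solutions that start close enough to it in $H^2$, modulo constants.

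A flame with real poles is even. We say that it has *type* $(n_0,n_\pi)$ if $n_0$ poles are positive and $n_\pi$ are negative.

**Theorem 2.2.** *Let $1\le N\le N_*$ and $n_0+n_\pi=N$, where $n_0,n_\pi\ge 0$.*

*(i) There is exactly one steady flame of type $(n_0,n_\pi)$.*

*(ii) The spectrum of its operator $L_{\rm ev}$ consists of at most $N$ negative numbers together with the numbers $\lambda_k-\lambda_N$, $k>N$. In particular, if $1/\nu$ is not an odd integer, then all $N_*+1$ flames with $N=N_*$ are Neumann stable. Those with $N<N_*$ are never Neumann stable.*

*(iii) If $n_0n_\pi>0$, then $L$ has a positive eigenvalue with an odd eigenfunction. If $n_0n_\pi=0$ and $N=N_*$, then the flame is not unstable.*

The giant cusp is the flame of type $(N_*,0)$. For $c=0$ the last assertion of (iii) is due to [VM].

**Corollary 2.3.** *Let $\nu<1$, and let $\phi$ be a steady flame that is not unstable. Then either $\phi$ is a translate of the giant cusp, or it has $N_*$ poles whose convex hull contains $0$ in its interior. The second case cannot occur if $\nu\ge1/5$.*

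Finally, Theorem 2.1 has no analog for Neumann conditions.

**Theorem 2.4.** *For every $n\ge1$ there is $\varepsilon>0$ such that for $\frac1{4n-1}<\nu<\frac1{4n-1}+\varepsilon$ there exists a Neumann stable flame with $2n=N_*+1$ poles. It is strictly slower than the Neumann stable flames of Theorem 2.2.*

## 3. Steady flames and their poles

Set $z=e^{ix}$ and $D=z\,d/dz=-i\,d/dx$. For a smooth function $g$ on the unit circle, let $g_+$ and $g_-$ be the parts of its Fourier series with positive and negative frequencies. They extend holomorphically inside and outside the circle, respectively, and $g_+(0)=g_-(\infty)=0$. Put
$$
g=-\frac{1-c}{2\nu}\,\phi,\qquad s=\frac{1+c}{1-c}>0.
$$
Since $\Lambda g=Dg_+-Dg_-$, equation (1.1) becomes $g_t=\mathcal E(g)$, where
$$
\mathcal E(g)=-\nu D^2g+Dg_+-Dg_--\nu\left[(Dg_+)^2+(Dg_-)^2+2s\,Dg_+\,Dg_-\right]. \tag{3.1}
$$
In terms of $\psi=\exp g_-$ and $P=Dg_+$ this reads
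$$
\psi\,\mathcal E(g)=-\nu D^2\psi-(1+2\nu sP)\,D\psi+(P-\nu DP-\nu P^2)\,\psi. \tag{3.2}
$$
The function $\psi$ is holomorphic outside the circle, while the coefficients in (3.2) are holomorphic inside it. We will use this twice, through the following statement.

**Lemma 3.1.** *Let $\chi$ be holomorphic in $1<|z|\le\infty$ and smooth up to the circle. Suppose that on the circle*
$$
\nu D^2\chi+p\,D\chi+q\,\chi=r,
$$
*where $p$, $q$ and $z^Mr$, for some $M\ge0$, are holomorphic in the disc and continuous up to the circle. Then $\chi$ is a polynomial in $1/z$.*

*Proof.* In the variable $x$, the functions $p,q,r$ are holomorphic for $\operatorname{Im}x>0$ and continuous for $\operatorname{Im}x\ge0$. Picard iteration gives a solution in the closed half-plane, holomorphic inside, with the same Cauchy data at $x=0$ as $\chi$. This solution coincides with $\chi$ on the real line, and hence it is $2\pi$-periodic.

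The coefficients $p,q$ are bounded, and $r=O(e^{M\operatorname{Im}x})$. Gronwall's inequality on vertical lines bounds the solution by $O(e^{K\operatorname{Im}x})$ for some $K$. By Morera's theorem, $\chi$ therefore extends to the Riemann sphere, with at most a pole at $z=0$. ∎

**Proposition 3.2.** *Every steady flame has the form (2.1).*

*Proof.* We have $\mathcal E(g)=\kappa$, where $\kappa=(1-c)U/(2\nu)$. By (3.2), $\mathcal D\psi=0$ for the operator
$$
\mathcal D=\nu D^2+(1+2\nu sP)D+(\kappa-P+\nu DP+\nu P^2). \tag{3.3}
$$
Lemma 3.1 shows that $\psi$ is a polynomial in $1/z$, of some degree $N$. It has no zeros in $|z|\ge1$ and equals $1$ at infinity. Thus
$$
\psi=\prod_{j=1}^N\left(1-\frac{\zeta_j}z\right),\qquad 0<|\zeta_j|<1.
$$
The zeros are simple, because they are regular points of the second order equation $\mathcal D\psi=0$. Since $P(0)=0$, the coefficient of $z^{-N}$ in this equation gives $\nu N^2-N+\kappa=0$, that is, $\kappa=\lambda_N$. It remains to note that $g=\log|\psi|^2$ up to a constant. ∎

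Now let $\zeta_1,\dots,\zeta_N$ be arbitrary distinct points of the punctured disc, and let $g^\zeta=\sum_j\log|1-\zeta_j/z|^2$. For $v\in\mathbb C^N$, the derivative of $g^\zeta$ in the direction $\delta\zeta_j=\zeta_jv_j$ is
$$
h_v=-2\operatorname{Re}\sum_{j=1}^N\frac{\zeta_jv_j}{z-\zeta_j},\qquad |z|=1.
$$
Introduce the notation
$$
\beta=\lambda_{N-1}-\lambda_N=\nu(2N-1)-1,
$$
$$
F_j(\zeta)=-\beta+2\nu\sum_{k\ne j}\frac{\zeta_j}{\zeta_j-\zeta_k}-2\nu s\sum_{k=1}^N\frac{\zeta_j\bar\zeta_k}{1-\zeta_j\bar\zeta_k}. \tag{3.4}
$$
The next lemma is the pole decomposition of [TFH], [J]. It says that poles move according to $\dot\zeta_j=\zeta_jF_j$.

**Lemma 3.3.** *We have $\mathcal E(g^\zeta)=h_{F(\zeta)}+\mathrm{const}$. In particular, $\zeta$ defines a steady flame if and only if $F(\zeta)=0$.*

*Proof.* Here $P=-\sum_k\bar\zeta_kz/(1-\bar\zeta_kz)$. By (3.2), $\mathcal E(g^\zeta)$ is a rational function of $z$. Its only possible singularities in the closed disc are simple poles at the $\zeta_j$. At $z=\zeta_j$,
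$$
\frac{D^2\psi}{D\psi}=1-2N+2\sum_{k\ne j}\frac{\zeta_j}{\zeta_j-\zeta_k},
$$
so the residue is $-\zeta_jF_j$. Hence $\mathcal E(g^\zeta)-h_F$ extends holomorphically to the closed disc. It is real on the circle, so it is constant. ∎

## 4. The spectrum of a steady flame

Fix a steady flame with poles $\zeta_1,\dots,\zeta_N$. The derivative of $F$ in the direction $\delta\zeta_j=\zeta_jv_j$ is the real-linear operator
$$
Jv=Av-C\bar v,
$$
where, by (3.4),
$$
C_{jk}=\frac{2\nu s\,\zeta_j\bar\zeta_k}{(1-\zeta_j\bar\zeta_k)^2},\qquad
A_{jk}=\frac{2\nu\,\zeta_j\zeta_k}{(\zeta_j-\zeta_k)^2}\ \ (j\ne k),\qquad
A_{jj}=-\sum_{k\ne j}A_{jk}-\sum_{k=1}^NC_{jk}. \tag{4.1}
$$
The matrix $A$ is complex symmetric, and $C$ is Hermitian. By the spectrum of $J$ we mean its spectrum as an operator in $\mathbb R^{2N}$.

The operator $L$ is the derivative of $\mathcal E$ at $g^\zeta$. Differentiating the identity of Lemma 3.3 and using $F(\zeta)=0$, we get
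$$
Lh_v=h_{Jv}\quad\text{modulo constants}. \tag{4.2}
$$

For coalescent flames with $c=0$, the two kinds of eigenvalues in the next statement are the modes of types I and II of [VM].

**Proposition 4.1.** *The spectrum of $L$ is the union of the spectrum of $J$ and the set $\{\lambda_k-\lambda_N:\ k>N\}$. If the poles are real, then the spectrum of $L_{\rm ev}$ is the union of the spectrum of $A-C$ and the same set.*

*Proof.* Set $R=D\psi/\psi=\sum_j\zeta_j/(z-\zeta_j)$. By (3.1),
$$
Lh=-\nu D^2h+Dh_+-Dh_--2\nu\left[(P+sR)\,Dh_++(R+sP)\,Dh_-\right]. \tag{4.3}
$$
Let $E_0$ be the complex span of the functions $1/(z-\zeta_j)$ and their conjugates on the circle. Let $E_m=E_0+\operatorname{span}\{z^{\pm1},\dots,z^{\pm m}\}$. By (4.2), $L$ acts in $E_0$ as the complexification of $J$. For $m\ge1$,
$$
Lz^{-m}=\left[m-\nu m^2+2\nu m(R+sP)\right]z^{-m}.
$$
The function $R+sP$ has simple poles at $\zeta_j$ and $1/\bar\zeta_j$, is bounded at infinity, and equals $-N$ at $0$. Expansion in partial fractions gives
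$$
Lz^{-m}=(\lambda_{N+m}-\lambda_N)\,z^{-m}\quad\text{modulo }E_{m-1}\text{ and constants}.
$$
By conjugation the same holds for $z^m$. Thus $E_m$ is invariant. The spectrum of $L$ in it consists of the spectrum of $J$ and the numbers $\lambda_k-\lambda_N$, $N<k\le N+m$.

We must show that every eigenfunction lies in some $E_m$. Let $Lh=\mu h+\mathrm{const}$, where $h=h_++h_-$. Using $\mathcal D\psi=0$, we rewrite (4.3) as
$$
\psi\,Lh=-\mathcal D(\psi h_-)-2\nu s\,Dh_+\,D\psi+\psi\left(-\nu D^2h_++Dh_+-2\nu P\,Dh_+\right).
$$
Hence $(\mathcal D+\mu)(\psi h_-)$ is a combination of $\psi$ and $D\psi$ with coefficients holomorphic in the disc. By Lemma 3.1, $\psi h_-$ is a polynomial in $1/z$. So $h_-$ is rational and vanishes at infinity, and apart from $z=0$ it has at most simple poles at the $\zeta_j$. Therefore $h_-\in E_m$ for some $m$. The same argument for the eigenfunction $\bar h$ takes care of $h_+$.

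If the poles are real, the reflection $x\mapsto-x$ commutes with $L$ and sends $h_v$ to $h_{\bar v}$. The even part of $E_0$ is spanned by the $h_v$ with real $v$, and for these $Jv=(A-C)v$. The even part of $E_m/E_{m-1}$ is spanned by $\cos mx$. This proves the second claim. ∎

## 5. Real-linear eigenvalue problems. General approach

In this section $A$ is any complex symmetric $N\times N$ matrix and $C$ is any positive definite Hermitian one. Set
$$
\|v\|^2=\sum_{j,k}C_{jk}v_j\bar v_k.
$$

**Proposition 5.1.** *Suppose that for some $\beta\in\mathbb R$ and $a,b\in\mathbb C^N$,*
$$
Aa+C\bar b=\beta a,\qquad \|b\|<\|a\|. \tag{5.1}
$$
*Then there exist a real $\mu>\beta$ and a vector $v\ne0$ such that $Av-C\bar v=\mu v$.*

*Proof.* Write $C=S^t\bar S$ with $S$ invertible; for example, take $S=\bar C^{1/2}$. Then $\|v\|$ is the Euclidean length of $Sv$. For real $\mu$ consider the complex symmetric matrix
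$$
B(\mu)=(S^t)^{-1}(A-\mu)S^{-1},
$$
and let $\sigma(\mu)$ be its least singular value.

The first relation in (5.1) says that $B(\beta)Sa=-\overline{Sb}$. The second then gives $\sigma(\beta)<1$. The function $\sigma$ is continuous and tends to infinity as $\mu\to+\infty$. Hence $\sigma(\mu)=1$ for some $\mu>\beta$.

Fix this $\mu$ and write $B=B(\mu)$. Since $B^*=\bar B$, there is $\xi\ne0$ with $\bar BB\xi=\xi$. Put $\eta=\overline{B\xi}$. Then $B\xi=\bar\eta$ and $B\eta=\bar\xi$. So both vectors $w=\xi+\eta$ and $w=i(\xi-\eta)$ satisfy $Bw=\bar w$, and at least one of them is nonzero. For $v=S^{-1}w$ we obtain
$$
(A-\mu)v=S^t\bar w=C\bar v.\qquad∎
$$

The last paragraph is the standard step in the Autonne–Takagi factorization of a complex symmetric matrix, see [HJ, Ch. 4].

## 6. Real-linear eigenvalue problems. The case of flames

We return to the matrices (4.1) of a steady flame with $N\ge1$ poles. Expanding $C_{jk}$ in a power series, we find
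$$
\|v\|^2=2\nu s\sum_{m\ge1}m\,\Big|\sum_{j=1}^N\zeta_j^mv_j\Big|^2. \tag{6.1}
$$
The poles are distinct and nonzero, so $C$ is positive definite.

To choose $a$ and $b$, observe that
$$
\frac{F_j+\beta}{2\nu\zeta_j}=\sum_{k\ne j}\frac1{\zeta_j-\zeta_k}+s\sum_{k}\frac1{\zeta_j-1/\bar\zeta_k}.
$$
The right-hand side does not change when all the points $\zeta_k$ and $1/\bar\zeta_k$ are shifted by the same number. Such a shift destroys the reflection symmetry between the two sets of points, so it is not a perturbation of the flame. It does, however, give a relation of the form (5.1). The use of such covariance to study linearized equilibrium equations is familiar for zeros of classical polynomials, see [ABCOP].

**Lemma 6.1.** *The vectors $a=(1/\zeta_j)$ and $b=(\zeta_j)$ satisfy (5.1) with $\beta=\nu(2N-1)-1$.*

*Proof.* By (4.1),
$$
\begin{aligned}
(Aa+C\bar b)_j&=\sum_{k\ne j}A_{jk}\left(\frac1{\zeta_k}-\frac1{\zeta_j}\right)+\sum_kC_{jk}\left(\bar\zeta_k-\frac1{\zeta_j}\right)\\
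&=2\nu\sum_{k\ne j}\frac1{\zeta_j-\zeta_k}-2\nu s\sum_k\frac{\bar\zeta_k}{1-\zeta_j\bar\zeta_k}
=\frac{F_j+\beta}{\zeta_j}.
\end{aligned}
$$
This equals $\beta a_j$, because $F_j=0$.

Let $p_m=\sum_j\zeta_j^m$, so that $p_0=N$. By (6.1),
$$
\|a\|^2-\|b\|^2=2\nu s\sum_{m\ge1}m\left(|p_{m-1}|^2-|p_{m+1}|^2\right)
=2\nu s\Big(N^2+2\sum_{m\ge1}|p_m|^2\Big)>0.\qquad∎
$$

*Proof of Theorem 2.1.* If $N<N_*$, apply Proposition 4.1 with $k=N_*$.

If $N>N_*$, then $\beta\ge\nu(2N_*+1)-1\ge0$. Lemma 6.1 and Proposition 5.1 give $v\ne0$ and a real $\mu>\beta$ with $Jv=\mu v$. By (4.2), the nonconstant function $h_v$ is an eigenfunction of $L$ with eigenvalue $\mu$. ∎

## 7. Bicoalescent flames

Assume now that all poles are real. Then $F_j=\zeta_j\,\partial\Phi/\partial\zeta_j$, where
$$
\Phi(\zeta)=2\nu\sum_{j<k}\log|\zeta_j-\zeta_k|+\nu s\sum_{j,k}\log(1-\zeta_j\zeta_k)-\beta\sum_j\log|\zeta_j|.
$$
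The configurations of type $(n_0,n_\pi)$ form the convex set
$$
\Omega=\{-1<\zeta_1<\dots<\zeta_{n_\pi}<0<\zeta_{n_\pi+1}<\dots<\zeta_N<1\}.
$$
We argue as in Stieltjes' electrostatic treatment of zeros of polynomials, see [Sz, §§6.7–6.8].

**Lemma 7.1.** *If $\beta\le0$, then the Hessian of $\Phi$ is negative definite everywhere in $\Omega$. At a critical point of $\Phi$, for any $\beta$,*
$$
(A-C)_{jk}=\zeta_j\zeta_k\,\frac{\partial^2\Phi}{\partial\zeta_j\partial\zeta_k}. \tag{7.1}
$$

*Proof.* The second derivative of $\Phi$ in a direction $d\in\mathbb R^N$ equals
$$
-2\nu\sum_{j<k}\frac{(d_j-d_k)^2}{(\zeta_j-\zeta_k)^2}+\beta\sum_j\frac{d_j^2}{\zeta_j^2}
-2\nu s\sum_{j,k}\frac{\zeta_k^2\,d_j^2}{(1-\zeta_j\zeta_k)^2}
-2\nu s\sum_{j,k}\frac{d_jd_k}{(1-\zeta_j\zeta_k)^2}.
$$
The first three terms are nonpositive. The last one is $-\|v\|^2$ with $v_j=d_j/\zeta_j$, which is negative for $d\ne0$.

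Formula (7.1) follows by differentiating $F_j=\zeta_j\,\partial\Phi/\partial\zeta_j$ at a point where $F=0$. ∎

*Proof of Theorem 2.2.* Since $N\le N_*$, we have $\beta<0$.

(i) Every summand of $\Phi$ is bounded above in $\Omega$, and near each boundary point at least one of them tends to $-\infty$. Thus $\Phi$ attains its maximum in $\Omega$. By strict concavity this is its only critical point. Now apply Lemma 3.3.

(ii) By Lemma 7.1, the real symmetric matrix $A-C$ is negative definite. Proposition 4.1 gives the description of the spectrum. If $N=N_*$ and $1/\nu$ is not an odd integer, then $\nu(2N+1)>1$, so $\lambda_k<\lambda_N$ for all $k>N$. If $N<N_*$, then $\lambda_{N+1}>\lambda_N$.

(iii) For real $w$ we have $J(iw)=i(A+C)w$, and $h_{iw}$ is odd. By (4.1), the real symmetric matrix $A+C$ has zero row sums. Hence
$$
w^t(A+C)w=-\sum_{j<k}(A+C)_{jk}\,(w_j-w_k)^2.
$$
For $j\ne k$ the entry $(A+C)_{jk}$ has the sign of $\zeta_j\zeta_k$.

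If $n_0n_\pi>0$, take $w_j=1$ for the positive poles and $w_j=0$ for the negative ones. The form is then positive, so $A+C$ has a positive eigenvalue, and (4.2) gives an odd eigenfunction of $L$.

If $n_0n_\pi=0$, the form is nonpositive. The spectrum of $J$ is the union of the spectra of $A-C$ and $A+C$, so it lies in $(-\infty,0]$. For $N=N_*$ the numbers $\lambda_k-\lambda_N$ are nonpositive as well. ∎

*Proof of Corollary 2.3.* By Theorem 2.1 the flame has $N_*$ poles. Suppose that $0$ is not in the interior of their convex hull. Translating the flame rotates its poles, so we may assume that all their arguments lie in $[0,\pi]$.

We now use the alignment argument of [TFH]. By (3.4),
$$
0=\operatorname{Im}F_j=2\nu\sum_{k\ne j}\left(\frac1{|\zeta_j-\zeta_k|^2}+\frac s{|1-\zeta_j\bar\zeta_k|^2}\right)\operatorname{Im}(\bar\zeta_j\zeta_k).
$$
Choose $\zeta_j$ with the least argument. All terms are then nonnegative, so they all vanish. Thus the poles lie on one line through $0$, and a further rotation makes them real.

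By Theorem 2.2(iii) they all have the same sign. By Theorem 2.2(i) the flame is a translate of the giant cusp.

Finally, $\nu\ge1/5$ means $N_*\le2$, and the convex hull of at most two points has no interior. ∎

## 8. Stable flames with two different speeds

Formula (3.1) has a scaling symmetry. If $g(x)$ is steady for the parameter $m\nu$, where $m$ is a positive integer, then $g(mx)$ is steady for the parameter $\nu$. Its poles are all the $m$th roots of the poles of $g$.

By Theorem 2.2, a flame with one pole exists whenever the parameter is less than $1$. Therefore a flame with $N$ poles exists for every $N<1/\nu$. Roughly half of these values of $N$ fall under Theorem 2.1(ii).

*Proof of Theorem 2.4.* Let $\nu_0=1/(4n-1)$. Since $2\nu_0(2n-1)<1$, Theorem 2.2 provides a flame of type $(n,0)$ for the parameter $2\nu_0$. The scaling with $m=2$ turns it into a flame of type $(n,n)$ for the parameter $\nu_0$.

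For this flame $N=2n$ and $\beta=0$. By Lemma 7.1 it is a critical point of $\Phi$ with negative definite Hessian. By the implicit function theorem, such a critical point persists for all $\nu$ near $\nu_0$, and by (7.1) the matrix $A-C$ stays negative definite.

For $\nu$ slightly greater than $\nu_0$ we have $\nu(4n-3)<1<\nu(4n-1)$. Hence $N_*=2n-1$, the number $1/\nu$ is not an odd integer, and
$$
\lambda_{2n-1}>\lambda_{2n}>\lambda_{2n+1}>\dots
$$
By Proposition 4.1 the flame is Neumann stable. Its speed $U_{2n}$ is less than $U_{N_*}$. ∎

For $c=0$ and $n=1$ everything can be computed. If $\nu<1/2$, there is a steady flame with poles $\pm\sqrt r$, where $r=\sqrt{(1-2\nu)/(1+2\nu)}$. By (4.1), the eigenvalues of $A-C$ are
$$
-\frac{16\nu r^2}{(1-r^2)^2}\qquad\text{and}\qquad\nu-\frac{4\nu r}{(1-r)^2},
$$
and those of $A+C$ are
$$
0\qquad\text{and}\qquad\nu+\frac{4\nu r}{(1+r)^2}.
$$
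The last number exceeds $\beta=3\nu-1$, as Proposition 5.1 requires. The second eigenvalue of $A-C$ is negative exactly when $r>3-2\sqrt2$, that is, when $\nu<\sqrt2/3$.

Thus, for $1/3<\nu<\sqrt2/3$, a channel with adiabatic walls carries stable flames of the two speeds $2\nu(1-\nu)$ and $4\nu(1-2\nu)$. Under periodic conditions the slower one is unstable, in agreement with Theorem 2.1.
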